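\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\caI}{\mathcal{I}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\caZ}{\mathcal{Z}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\gC}{\Gamma}
\newcommand{\gl}{\lambda}
\newcommand{\gf}{\varphi}
\newcommand{\gve}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{pro}[lma]{Proposition}
\newtheorem{cor}[lma]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{dsc}[lma]{}

\begin{document}

\title[Configurations in the Heisenberg Group]{Tensor relations and configurations in sets of positive upper density in the Heisenberg group}
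\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finite configurations in the Heisenberg group all of whose large dilates occur, up to congruence and an arbitrarily small error, in every set of positive upper density. In Euclidean space of dimension at least two every finite configuration has this property. In the Heisenberg group the answer is arithmetic, and is given by linear equations over $\BC\otimes_{\BQ}\BC$. For example, if $x$ is real, then $\{(0,0),(1,0),(2,0),(x,1)\}\subset\BC\times\BR$ has the property if and only if $x$ is transcendental.
\end{abstract}
\maketitle

\section{Introduction}

Fix $n\ge1$, and let $H=\BC^n\times\BR$ be the Heisenberg group, with
\[
(z,t)(w,s)=\big(z+w,\ t+s+\tfrac12\omega(z,w)\big),\qquad
\omega(z,w)=\operatorname{Im}\sum_l\bar z_lw_l .
\]
We give $H$ the Kor\'anyi metric $d(g,h)=\|g^{-1}h\|$, where $\|(z,t)\|^4=|z|^4+16t^2$. The upper (Banach) density of a measurable set $E\subset H$ is
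\[
d^*(E):=\limsup_{R\to\infty}\ \sup_{g\in H}\frac{|E\cap B(g,R)|}{|B(g,R)|}.
\]
The left translations, the rotations $(z,t)\mapsto(Uz,t)$ with $U\in U(n)$, and the reflection $\kappa(z,t)=(\bar z,-t)$ are isometries. Two sets are \emph{congruent} if a composition of these maps carries one onto the other. The dilations are $D_\gl(z,t)=(\gl z,\gl^2t)$, and $E_\delta$ is the open $\delta$-neighborhood of $E$. We ask which finite sets have congruent copies of all their large dilates in $E_\delta$, whenever $d^*(E)>0$.

The Euclidean form of this question goes back to Furstenberg, Katznelson and Weiss \cite{FuKaW}. They proved that a planar set of positive upper density realizes every large distance (see also \cite{Bo}, \cite{FaMa}), and that each of its $\delta$-neighborhoods contains copies of all large dilates of a given triangle. The complete answer is due to Ziegler:

\begin{thm}[\cite{Z1}]\label{thm:euclid}
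Let $m\ge2$, let $P\subset\BR^m$ be finite, and let $E\subset\BR^m$ have positive upper density. For all sufficiently large $\gl$ and all $\delta>0$, the set $E_\delta$ contains a congruent copy of $\gl P$.
\end{thm}

To find the copies in $E$ itself one must assume that $P$ lies on a sphere \cite{Bo}, \cite{Gr}, and Magyar and Sun \cite{MaSu} have shown that this suffices in high dimension. In the Heisenberg group, Senthil Raani and Singh \cite{SeSi} proved that a set of positive upper density realizes every large Kor\'anyi distance. As far as we know, the question for larger configurations in $H$ has remained open. Theorem \ref{thm:euclid} turns out to fail in $H$, and we find exactly the configurations for which it survives.

Throughout, $P=\{(v_0,t_0),\ldots,(v_k,t_k)\}$ is a set of $k+1\ge2$ points of $H$. Tensor products are taken over $\BQ$, and $\mm:\BC\otimes\BC\to\BC$ is the ring homomorphism $x\otimes y\mapsto xy$.

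\begin{dfn}\label{dfn:adm}
A \emph{tensor relation} for $v_0,\ldots,v_k$ is a tuple of elements $C_0,\ldots,C_k$ of $\BC\otimes\BC$ such that
\begin{equation}\label{eq:relation}
\sum_{j=0}^kC_j\cdot\big(\alpha(v_j)\otimes\overline{\beta(v_j)}\big)=0
\end{equation}
for all complex affine functions $\alpha,\beta:\BC^n\to\BC$. The set $P$ is \emph{admissible} if $\sum_j\mm(C_j)t_j=0$ for every tensor relation.
\end{dfn}

It is enough to impose (\ref{eq:relation}) when each of $\alpha,\beta$ is $1$ or a coordinate function, so there are $(n+1)^2$ equations. In an admissible set the $v_j$ are distinct: if $v_j=v_l$ with $j\ne l$, the relation $C_j=1$, $C_l=-1$ would give $t_j=t_l$. Our main result is:

\begin{thm}\label{thm:main}
For a finite set $P\subset H$ the following are equivalent.
\begin{enumerate}
\item[(a)] For every measurable $E\subset H$ with $d^*(E)>0$ there is $\gl_0$ such that $E_\delta$ contains a congruent copy of $D_\gl P$ for all $\gl>\gl_0$ and all $\delta>0$.
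\item[(b)] For every finite coloring of $H$, every $\delta>0$ and all sufficiently large $\gl$, the $\delta$-neighborhood of some color class contains a congruent copy of $D_\gl P$.
\item[(c)] $P$ is admissible.
\end{enumerate}
\end{thm}

We call such a set \emph{unavoidable}. The condition can often be read off from the geometry. By a \emph{paraboloid} we mean the graph $t=q(z)$ of a function
\[
q(z)=a+\operatorname{Re}\sum_lb_lz_l+\sum_{l,r}M_{lr}z_l\bar z_r ,
\]
with $a$ real and $M$ Hermitian, possibly zero. We call $q$ a \emph{Hermitian quadratic}.

\begin{cor}\label{cor:paraboloid}
Every finite subset of a paraboloid is unavoidable. Conversely, let $P$ be unavoidable, and assume either that the $v_j$ have algebraic coordinates, or that no nonzero Hermitian quadratic vanishes at all of them. Then $P$ lies on a paraboloid.
\end{cor}

For $n=1$ this leaves only the case where the $v_j$ lie on a circle or a line. Here further unavoidable sets appear. Recall that a \emph{derivation} of $\BR$ is an additive map $\partial:\BR\to\BR$ with $\partial(xy)=x\,\partial y+y\,\partial x$.

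\begin{cor}\label{cor:circle}
Let $n=1$ and $k\ge2$, and let the $v_j$ be distinct.
\begin{enumerate}
\item Suppose that the $v_j$ lie on a circle or a line. Choose a M\"obius map $\gamma$ such that the numbers $x_j=\gamma(v_j)$ are real and $x_0,x_1,x_2$ are rational. Then $P$ is unavoidable if and only if there are $a,b,c\in\BR$ and a derivation $\partial$ with
\[
|\gamma'(v_j)|\,t_j=a+bx_j+cx_j^2+\partial x_j\qquad(0\le j\le k).
\]
\item Let $k=3$. If the cross-ratio of $v_0,\ldots,v_3$ is a real algebraic number, then $P$ is unavoidable if and only if it lies on a paraboloid. For any other cross-ratio, $P$ is unavoidable whatever the $t_j$.
\end{enumerate}
\end{cor}

To prove that (c) implies (a) we use the correspondence of \cite{FuKaW}, and the technique of \cite{Z1} of replacing small rotations by motion along a tangent line and passing to a pro-nilfactor. The factor is supplied by the extension to nilpotent groups, due to Candela and Szegedy \cite{CSz}, of the structure theorem of Host and Kra \cite{HKr} and Ziegler \cite{Z2}. Two difficulties are particular to $H$. A rotation that moves $D_\gl P$ horizontally by a bounded amount also displaces it along the center by an amount of order $\gl$, so there is no fixed tangent flow. Moreover, no rotation changes the heights $\gl^2t_j$. Admissibility will guarantee that these heights have no effect on the limit in any nilflow.

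The proof that (b) implies (c) follows the pattern of the colorings by weighted squared norms in \cite{EGMRSS} and \cite{Gr}. Since our coloring must withstand thickening, we use bracket polynomials instead. Transcendence has recently entered Euclidean Ramsey theory, through P\'alv\"olgyi's non-Ramsey heptagon \cite{Pal} and the tensor criterion for Ramsey sets in \cite{OA}, to which Definition \ref{dfn:adm} is similar in form. Those papers concern exact copies in high dimension under colorings that need not be measurable, and we use none of their results.

\section{From the Geometric Problem to a Recurrence Problem.}

An \emph{$H$-system} is a compact metric space $X$ with a continuous right action of $H$ and an invariant Borel probability measure $\mu$. For bounded real Borel functions $f_0,\ldots,f_k$ on $X$ put
\[
I_\gl(f_0,\ldots,f_k):=\int_{U(n)}\int_X\prod_{j=0}^kf_j\big(x\cdot(\gl Uv_j,\gl^2t_j)\big)\,d\mu(x)\,dU,
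\]
where $dU$ is the Haar probability measure. We write $I_\gl(f)$ if all the $f_j$ equal $f$.

\begin{thm}[Recurrence Version]\label{thm:dyn}
Let $P$ be admissible, let $(X,\mu)$ be an ergodic $H$-system, and let $\mu(A)>0$. Then $\lim_{\gl\to\infty}I_\gl(1_A)$ exists and is positive.
\end{thm}

\begin{pro}\label{pro:corr}
Theorem \ref{thm:dyn} gives the implication $(c)\Rightarrow(a)$ of Theorem \ref{thm:main}.
\end{pro}

\begin{proof}
We argue as in \cite{FuKaW}. Let $X$ be the space of $1$-Lipschitz functions $x:H\to[0,1]$, with the topology of locally uniform convergence. It is compact, and $H$ acts on it continuously by $(x\cdot g)(h)=x(gh)$. Put
\[
x_E=\min\{1,\dist(\cdot,E)\},\qquad A=\{x\in X:x(0,0)=0\}.
\]
Choose balls $B_m$, with radii tending to infinity, on which the density of $E$ tends to $d^*(E)$. Let $\mu_m$ be the image of normalized Lebesgue measure on $B_m$ under $g\mapsto x_E\cdot g$. We have $B(g,R)h\subset B(g,R+\|h\|)$, and $|B(g,R)|$ is a constant multiple of $R^{2n+2}$. Hence any weak limit $\mu$ of the $\mu_m$ is invariant. As $A$ is closed, $\mu(A)\ge d^*(E)>0$. Passing to an ergodic component, we may assume that $\mu$ is ergodic and $\mu(A)>0$.

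By Theorem \ref{thm:dyn}, $I_\gl(1_A)>0$ for all $\gl>\gl_0$. For such $\gl$ there are $U\in U(n)$ and $x\in X$ such that $x$ vanishes at every point $p_j=(\gl Uv_j,\gl^2t_j)$, with $x$ in the closure of the orbit of $x_E$. Given $\delta\in(0,1)$, we can therefore find $g$ with $x_E(gp_j)<\delta$ for all $j$. This says that $gp_j\in E_\delta$.
\end{proof}

\section{Preliminaries.}

We identify $H$ with its Lie algebra, so that $[(z,t),(w,s)]=(0,\omega(z,w))$ and $gh=g+h+\frac12[g,h]$. We write $Z=(0,1)$, and use $\BE$ for normalized averages.

\begin{lma}\label{lma:tangent}
For $w\in\BC^n$ and $s,\tau\in\BR$,
\begin{align*}
(\gl e^{is/\gl}w,\tau)&=(\gl w,\tau)\,\big(isw,-\tfrac12\gl s|w|^2\big)\,\gve\\
&=\big(isw,\tfrac12\gl s|w|^2\big)\,(\gl w,\tau)\,\gve ,
\end{align*}
where $\gve\in H$ does not depend on $\tau$, and tends to the identity as $\gl\to\infty$, uniformly for bounded $s$ and $w$.
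\end{lma}

\begin{proof}
The element $(\gl w,\tau)^{-1}(\gl e^{is/\gl}w,\tau)$ equals
\[
\big(\gl(e^{is/\gl}-1)w,\ -\tfrac12\gl^2|w|^2\sin(s/\gl)\big)
=\big(isw,-\tfrac12\gl s|w|^2\big)+O(1/\gl).
\]
Its horizontal part is bounded, so the first formula follows. The second follows from $\omega(\gl w,isw)=\gl s|w|^2$.
\end{proof}

\begin{dsc}{\bf Nilflows.}
Let $N$ be a connected, simply connected nilpotent Lie group with Lie algebra $\fn$, and let $\gC$ be a lattice in $N$. The rational span $\fn_{\BQ}$ of $\log\gC$ is a rational form of $\fn$. If $\fl$ is a rational subalgebra and $L=\exp\fl$, then $\gC\cap L$ is a lattice in $L$. The group $\gC$ is finitely generated, and a continuous automorphism of $N$ fixing $\gC$ pointwise is trivial. For these facts see \cite[Chapter II]{Ra}.

A \emph{character} of $\gC\backslash N$ will mean a Lie algebra homomorphism $\chi:\fn\to\BR$ with integer values on $\log\gC$. There are countably many characters. A \emph{nilflow} is an $H$-system $\gC\backslash N$, with Haar measure, on which $H$ acts by right translations through a continuous homomorphism $\pi:H\to N$. We also write $\pi$ for the differential.
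\end{dsc}

\begin{thm}[\cite{Pa}, \cite{GT}]\label{thm:equi}
Let $F$ be a continuous function on $Y=\gC\backslash N$.
\begin{enumerate}
\item If $\xi\in\fn$ and $\chi(\xi)\notin\BZ$ for all characters $\chi\ne0$, then for every $y\in Y$ the averages $\frac1M\sum_{r=1}^MF(y\exp r\xi)$ tend to $\int_YF$.
\item For every $\eta>0$ there are a number $K$ and finitely many nonzero characters such that, if $S|\chi(\xi)|>K$ for each of these characters, then
\[
\Big|\BE_{s\in[0,S]}F(y\exp s\xi)-\int_YF\Big|\le\eta\qquad\text{for all }y\in Y.
\]
\end{enumerate}
\end{thm}

Part (2) is \cite[Theorem 2.9]{GT}, applied to $(y\exp(rS\xi/M))_{r\le M}$ with $M\to\infty$. It places no restriction on the size of $\xi$, which will be essential. For related results on dilated curves see \cite{KrShSu}.

We need a recurrence theorem of Leibman, and Zorin-Kranich's form of Walsh's convergence theorem \cite{W}. We state only the cases that we use.

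\begin{thm}[\cite{Le}]\label{thm:leibman}
Let $f\ge0$ be a bounded measurable function on an $H$-system, with $\int f\,d\mu>0$, and let $g_0,\ldots,g_k\in H$. Then
\[
\liminf_{M\to\infty}\frac1M\sum_{r=1}^M\int\prod_jf(x\cdot g_j^r)\,d\mu>0 .
\]
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{Zo}}]\label{thm:mean}
Let $p_1,\ldots,p_r:\BR^d\to H$ have polynomial coordinates, and let $f_1,\ldots,f_r$ be bounded measurable functions on an $H$-system. Then the function $y\mapsto\int\prod_jf_j(x\cdot p_j(y))\,d\mu$ has a \emph{mean}: its averages over boxes in $\BR^d$ converge as the shortest side tends to infinity, uniformly in the position of the box.
\end{thm}

\begin{dsc}{\bf Cubic Measures.}
Let $(X,\mu)$ be an ergodic $H$-system, and fix a finitely generated dense subgroup $\Lambda$ of $H$. Then $\Lambda$ acts ergodically, and $[\Lambda,\Lambda]$ is dense in the center. On $X^{[l]}=X^{\{0,1\}^l}$ we have the diagonal action of $H$. For each face of codimension one of $\{0,1\}^l$ we also have a \emph{face action}, which moves only the coordinates in that face.

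Put $\mu^{[0]}=\mu$. Given $\mu^{[l]}$, let $\caI_l$ be the $\sigma$-algebra of sets invariant under the diagonal action of $\Lambda$ and the face actions of $[\Lambda,\Lambda]$. Let $\mu^{[l+1]}$ be the relatively independent square of $\mu^{[l]}$ over $\caI_l$. These are the Host--Kra couplings of \cite[Section 5]{CSz} for the lower central series of $\Lambda$. They are invariant under the diagonal and face actions of $\Lambda$, and hence, by continuity, under those of $H$.
\end{dsc}

\begin{thm}[{\cite[Theorem 5.12]{CSz}}]\label{thm:structure}
For each $k$, the $\Lambda$-action on $X$ has a factor $\caZ$ with the following properties.
\begin{enumerate}
\item If $f$ is bounded and real and $\BE(f|\caZ)=0$, then $\int f^{\otimes2^k}d\mu^{[k]}=0$.
\item $\caZ$ is an inverse limit of nilsystems. That is, it is an inverse limit of systems $\gC_1\backslash N_1$, with $N_1$ a nilpotent Lie group (not necessarily connected), $\gC_1$ discrete and cocompact, and $\Lambda$ acting by translations.
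\end{enumerate}
\end{thm}

We have to pass from $\Lambda$ to $H$. Let $Y=\gC\backslash N$, with $N$ connected and simply connected. Let $\Aut(Y)$ be the Polish group of invertible measure preserving maps of $Y$, with convergence in measure, and let $R_a$ be right translation by $a\in N$. Call a homeomorphism $A\in\Aut(Y)$ \emph{affine} if $A(yb)=A(y)\theta(b)$ for some continuous automorphism $\theta$ of $N$ and all $y\in Y$, $b\in N$.

\begin{lma}\label{lma:affine}
Suppose that affine maps $A_m$ tend to the identity in $\Aut(Y)$. Then $A_m=R_{a_m}$ for large $m$, where $a_m\to1$ in $N$.
\end{lma}

\begin{proof}
Let $\theta_m$ denote the associated automorphisms, and also their differentials. Then
\[
A_mR_{\exp\xi}A_m^{-1}=R_{\exp\theta_m\xi}\qquad(\xi\in\fn).
\]
If the $\theta_m$ were unbounded, we could find, along a subsequence, $\xi_m\to0$ with $\theta_m\xi_m\to\zeta\ne0$. Then $R_{\exp s\zeta}$ would be the identity for all $s$, which is impossible as $\gC$ is discrete. So the $\theta_m$ are bounded. Any limit point $\theta$ satisfies $R_{\exp s\theta\xi}=R_{\exp s\xi}$ for all $s$ and $\xi$, so $\theta_m\to\mathrm{id}$.

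The $A_m$ are therefore equicontinuous, and tend to the identity uniformly. Write $A_m(\gC)=\gC a_m$ with $a_m\to1$, and put $\theta_m'(b)=a_m\theta_m(b)a_m^{-1}$. Then $A_m(\gC b)=\gC\theta_m'(b)a_m$. It follows that $\theta_m'(\gC)\subset\gC$. Since $\theta_m'\to\mathrm{id}$, for large $m$ it fixes a finite generating set of $\gC$, and so is trivial.
\end{proof}

\begin{pro}\label{pro:nilflow}
Each nilsystem in Theorem \ref{thm:structure} is a factor of the $H$-action, and as such is isomorphic to an ergodic nilflow.
\end{pro}

\begin{proof}
Let $Y=\gC_1\backslash N_1$ be such a system. The closed subspace $L^2(Y)$ of $L^2(X)$ is invariant under $\Lambda$, and hence under $H$. Thus $H$ acts on $Y$ through a continuous map to $\Aut(Y)$. The finitely many components of $Y$ are permuted by $\Lambda$, and hence by $H$. Since $H$ is connected and acts ergodically, $Y$ is connected. So $Y=\gC\backslash N$, where $N$ is the universal cover of the identity component of $N_1$, and $\Lambda$ acts by affine maps.

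Let $\caN=\{R_a:a\in N\}\subset\Aut(Y)$. The map $a\mapsto R_a$ has discrete kernel, and by Lemma \ref{lma:affine} it is open onto $\caN$. So it is a covering, and $\caN$ is a locally compact, and therefore closed, subgroup of $\Aut(Y)$. By the same lemma, all elements of $\Lambda$ near the identity act by elements of $\caN$. The same then holds for a neighborhood of the identity in $H$, and hence for all of $H$. As $H$ is simply connected, the action lifts to a continuous homomorphism $H\to N$.
\end{proof}

The last lemma of this section lets us compute $\mu^{[l]}$ with the abelian subgroups $H_w=\BR w\times\BR$.

\begin{lma}\label{lma:generic}
Fix $l$ and a sphere centered at $0$ in $\BC^n$. For almost every $w$ on the sphere, the functions in $L^2(\mu^{[l]})$ invariant under the diagonal action of $H_w$ are exactly the $\caI_l$-measurable ones.
\end{lma}

\begin{proof}
By continuity, $\caI_l$-measurable functions are invariant under the diagonal action of $H$. For the converse, note that the functions fixed by the diagonal action of the center carry a unitary representation of $\BC^n$. Let $\sigma$ be a finite measure of maximal spectral type on the real dual of $\BC^n$. By Fubini's theorem, $\sigma\{\xi\ne0:\xi(w)=0\}=0$ for almost every $w$. For these $w$, any $H_w$-invariant function $F$ is invariant under the diagonal action of $H$.

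It remains to apply Mautner's argument. Fix a face and $\tau\in\BR$, and let $e_1$ be the first basis vector of $\BC^n$. Let $a_r$ be the diagonal action of $(re_1,0)$, and $b_r$ the face action of $(i\tau e_1/r,0)$. Their commutator $c$, taken in the appropriate order, is the face action of $\tau Z$ for every $r$. As $a_r$ fixes $F$, we have $\|cF-F\|_2\le2\|b_rF-F\|_2$, and this tends to $0$ as $r\to\infty$.
\end{proof}

\section{The Recurrence Theorem.}

We begin with an ergodic nilflow $X=\gC\backslash N$. Let $\caA$ be the space of complex affine maps $\gf:\BC^n\to\BC^n$, and put
\[
\widehat\gf:=\big(\pi(\gf(v_j),0)\big)_{j=0}^k\in\fn^{k+1}.
\]
Let $\fl$ be the smallest rational subalgebra of $\fn^{k+1}$ containing every $\widehat\gf$. The next lemma explains the role of tensor relations.

\begin{lma}\label{lma:hull}
The algebra $\fl$ contains the diagonal of $\fn^{k+1}$. If $P$ is admissible, it also contains $(t_j\pi Z)_{j=0}^k$.
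\end{lma}

\begin{proof}
The set $\fn'=\{\xi:(\xi,\ldots,\xi)\in\fl\}$ is a rational subalgebra of $\fn$. Taking $\gf$ constant, we see that it contains the image of $\pi$. If $\fn'$ were proper, then by nilpotency so would be $\fn'+[\fn,\fn]$. Some nonzero character would then vanish on the image of $\pi$, contradicting ergodicity.

For the second assertion, let $\psi=(\psi_0,\ldots,\psi_k)$ be a rational linear functional on $\fn^{k+1}$ vanishing on $\fl$. We must show that $\sum_jt_j\psi_j(\pi Z)=0$. In the complexification $\fn_{\BQ}\otimes\BC$ put
\[
W=\pi(e_1,0)-i\pi(ie_1,0),\qquad\text{so that}\qquad[W,\overline W]=2i\,\pi Z .
\]
If $\alpha$ is a complex affine function and $\gf=\alpha e_1$, then $\widehat\gf-i\,\widehat{i\gf}=(\alpha(v_j)W)_j$. Hence $\fl_{\BQ}\otimes\BC$ contains
\begin{equation}\label{eq:two}
\big(\alpha(v_j)W\big)_j\qquad\text{and}\qquad\big(\overline{\beta(v_j)}\,\overline W\big)_j
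\end{equation}
for all complex affine $\alpha,\beta$.

For any Lie algebra $\mathfrak g$ over $\BQ$, define a $\BQ$-bilinear map from $(\mathfrak g\otimes\BC)^2$ to $\mathfrak g\otimes(\BC\otimes\BC)$ by
\[
B(\xi\otimes x,\ \zeta\otimes y)=[\xi,\zeta]\otimes(x\otimes y).
\]
Applying $\mm$ to the last factor recovers the complex bracket. Since $\fl_{\BQ}$ is a subalgebra, the value of $B$ on the pair (\ref{eq:two}) lies in $\fl_{\BQ}\otimes(\BC\otimes\BC)$, and is annihilated by $\psi\otimes\mathrm{id}$. This says precisely that the elements
\[
C_j=(\psi_j\otimes\mathrm{id})B(W,\overline W)\in\BC\otimes\BC
\]
satisfy (\ref{eq:relation}). Now $\mm(C_j)=2i\,\psi_j(\pi Z)$, and admissibility gives the result.
\end{proof}

For $\gf\in\caA$ put
\[
J_M^\gf(f):=\frac1M\sum_{r=1}^M\int\prod_{j=0}^kf\big(x\cdot(r\gf(v_j),0)\big)\,d\mu .
\]

\begin{pro}\label{pro:nil}
Let $P$ be admissible, and let $f$ be a continuous function on an ergodic nilflow. For almost every $\gf\in\caA$, the limits $\lim_{\gl\to\infty}I_\gl(f)$ and $\lim_{M\to\infty}J_M^\gf(f)$ exist and are equal.
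\end{pro}

\begin{proof}
Let $Y\subset X^{k+1}$ be the orbit of the base point under $L=\exp\fl$. It is a compact nilmanifold, and by Lemma \ref{lma:hull} it contains the diagonal. Let $F=f^{\otimes(k+1)}$. We show that both limits equal $\int_YF$.

The kernel of a nonzero character $\chi$ of $Y$ is a proper rational subalgebra of $\fl$. So $\gf\mapsto\chi(\widehat\gf)$ is a nonzero real linear functional on $\caA$. For almost every $\gf$, none of these functionals takes an integer value. Theorem \ref{thm:equi}(1), integrated over the diagonal, then gives $J^\gf_M(f)\to\int_YF$.

To treat $I_\gl$, let $\gf(v)=z+Uv$ be random, with $z$ uniform in the unit ball and $U$ independent and Haar distributed. Substituting $x\cdot(\gl z,0)$ for $x$, we get
\[
I_\gl(f)=\BE_\gf\int F(y_\gl(x,\gf))\,d\mu(x),
\]
where
\[
y_\gl(x,\gf)=\Big(x\cdot\big(\gl\gf(v_j),\ \gl^2t_j+\tfrac12\gl^2\omega(\gf(0),\gf(v_j))\big)\Big)_{j=0}^k .
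\]
This point is the translate of $(x,\ldots,x)$ by the exponential of
\[
\gl\widehat\gf+\gl^2(t_j\pi Z)_j+\tfrac12\gl^2\big[\widehat{\gf(0)},\widehat\gf\,\big],
\]
where $\gf(0)$ is regarded as a constant map. By Lemma \ref{lma:hull}, it lies in $Y$.

Fix $S>0$. The distribution of $\gf$ and the numbers $\omega(\gf(0),\gf(v_j))$ are unchanged when $\gf$ is multiplied by $e^{is/\gl}$. So Lemma \ref{lma:tangent} and the uniform continuity of $F$ give, as $\gl\to\infty$,
\[
I_\gl(f)=\BE_\gf\int\BE_{s\in[0,S]}F\big(y_\gl(x,\gf)\exp s\xi_{\gl,\gf}\big)\,d\mu+o(1),
\]
where $\xi_{\gl,\gf}=\widehat{i\gf}-\frac12\gl[\widehat\gf,\widehat{i\gf}]\in\fl$.

For a character $\chi\ne0$, the value $\chi(\xi_{\gl,\gf})=\chi(\widehat{i\gf})$ does not depend on $\gl$. It is a real analytic function of $(z,U)$, which ranges over a connected manifold. It is not identically zero, because the unitary matrices span all complex matrices over $\BR$. Hence, almost surely, it is nonzero for all $\chi\ne0$. For such $\gf$, Theorem \ref{thm:equi}(2) shows that the average over $s$ tends to $\int_YF$ as $S\to\infty$, uniformly in $\gl$ and $x$. Letting $\gl\to\infty$ and then $S\to\infty$, we conclude by dominated convergence.
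\end{proof}

We next show that $\caZ$ governs the averages $I_\gl$ in a general system. Admissibility is not needed for this.

\begin{pro}\label{pro:control}
Let the $v_j$ be distinct, let $(X,\mu)$ be an ergodic $H$-system, and let $|f_j|\le1$. Then for each $r\in\{0,\ldots,k\}$,
\[
\limsup_{\gl\to\infty}|I_\gl(f_0,\ldots,f_k)|^{2^k}\le\int f_r^{\otimes2^k}\,d\mu^{[k]} .
\]
\end{pro}

\begin{proof}
We may take $r=0$. For a tuple $(g_j)\in H^{k+1}$ write
\[
c(g_j):=\int\prod_{j=0}^kf_j(x\cdot g_j)\,d\mu .
\]
By invariance of $\mu$ and continuity of the action on $L^2$,
\begin{equation}\label{eq:c}
c(hg_j)=c(g_j),\qquad c(g_j\gve_j)=c(g_j)+o(1)
\end{equation}
as the $\gve_j$ tend to the identity, uniformly in $(g_j)$. Put
\[
w_j=U(v_j-v_0),\qquad\tau_j=\gl^2\big(t_j-t_0-\tfrac12\omega(v_0,v_j)\big),
\]
\[
u_j=(\gl w_j,\tau_j),\qquad a_j=\big(iw_j,\tfrac12\gl|w_j|^2\big).
\]
Then $u_0=a_0=0$, and $I_\gl=\int c(u_j)\,dU$ by (\ref{eq:c}).

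Fix $S>0$. All error terms below are uniform in $U$ and in $y\in[0,S]^k$. Let $s=y_1+\cdots+y_k$, and replace $U$ by $e^{is/\gl}U$. By Lemma \ref{lma:tangent} and (\ref{eq:c}),
\begin{equation}\label{eq:line}
I_\gl=\int\BE_{y\in[0,S]^k}\,c(g_j)\,dU+o(1),\qquad g_j:=(sa_j)\,u_j .
\end{equation}

We want to make the $j$-th point independent of $y_j$. Consider the ordered product in $H$
\[
h_j(y)=\big(y_1(a_j-a_1)\big)\cdots\big(y_k(a_j-a_k)\big).
\]
For $j\ge1$ it does not depend on $y_j$. From $gh=g+h+\frac12[g,h]$ we find
\[
h_0(y)^{-1}h_j(y)=sa_j+\omega(z,w_j)Z,
\]
where
\[
z=\tfrac12\sum_{l<m}y_ly_m(w_m-w_l)+\tfrac12s\sum_ly_lw_l .
\]
The vector $z$ is bounded, and independent of $j$ and $\gl$. The unwanted central terms can be produced by a very small left translation. Indeed, $g_j$ has horizontal part $(\gl+is)w_j$, so
\[
(z/\gl,0)\,g_j=g_j\,\big(0,\omega(z,w_j)\big)\,\big(z/\gl,\ \omega(z,isw_j)/\gl\big),
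\]
and the last factor tends to the identity. By (\ref{eq:c}),
\[
c(h_j(y)u_j)=c\big(g_j\,(0,\omega(z,w_j))\big)=c(g_j)+o(1).
\]

Insert this in (\ref{eq:line}). For fixed $x$ and $U$, apply the Cauchy--Schwarz inequality once in each variable $y_j$, which removes the factor $f_j(x\cdot h_j(y)u_j)$. Together with Jensen's inequality in $x$ and $U$, this gives
\begin{equation}\label{eq:box}
|I_\gl|^{2^k}\le\int\BE_{y\in[0,S]^{2k}}\,\Phi_U\big(y,\ (\tfrac12\gl|w_l|^2y_l^e)_{l,e}\big)\,dU+o(1).
\end{equation}
Here $y=(y_l^e)$ and $\tau=(\tau_l^e)$ are indexed by $1\le l\le k$, $e\in\{0,1\}$, and
\[
\Phi_U(y,\tau)=\int\prod_{\epsilon\in\{0,1\}^k}f_0\big(x\cdot b_1^{(\epsilon_1)}\cdots b_k^{(\epsilon_k)}\big)\,d\mu,
\qquad b_l^{(e)}=(-iy_l^ew_l,-\tau_l^e).
\]

Fix $U$. By Theorem \ref{thm:mean}, $\Phi_U$ has a mean $M_U$ on $\BR^{4k}$, and for each $y$ the function $\Phi_U(y,\cdot)$ has a mean $\overline\Phi_U(y)$. Since the center commutes with $H$ and preserves $\mu$, the function $\Phi_U$ is uniformly continuous in $y\in[0,S]^{2k}$, uniformly in $\tau$. Divide $[0,S]^{2k}$ into small cubes, and on each cube freeze the first argument of $\Phi_U$ in (\ref{eq:box}). As $w_l\ne0$ for $l\ge1$, the second argument ranges over a box whose sides tend to infinity with $\gl$. So the average over $y$ in (\ref{eq:box}) tends to $\BE_{y\in[0,S]^{2k}}\overline\Phi_U(y)$. This in turn tends to $M_U$ as $S\to\infty$. By dominated convergence,
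\[
\limsup_{\gl\to\infty}|I_\gl|^{2^k}\le\int M_U\,dU .
\]

It remains to identify $M_U$. Each $iw_l$ is uniformly distributed on a sphere. So by Lemma \ref{lma:generic}, for almost every $U$ and all $l$, the $H_{iw_l}$-invariant functions in $L^2(\mu^{[l-1]})$ are the $\caI_{l-1}$-measurable ones. For such $U$ and any bounded real $F$, the mean ergodic theorem shows that the mean of
\[
\int F(x\cdot b_l^{(0)})\,F(x\cdot b_l^{(1)})\,d\mu^{[l-1]}(x)
\]
over $b_l^{(0)},b_l^{(1)}\in H_{iw_l}$ is $\|\BE(F|\caI_{l-1})\|_2^2=\int F\otimes F\,d\mu^{[l]}$. Apply this for $l=1,\ldots,k$ in turn, keeping the later variables fixed at each step. We find that the iterated mean of $\Phi_U$ is $\int f_0^{\otimes2^k}d\mu^{[k]}$. An iterated mean is a limit of averages over boxes with all sides large, so it equals $M_U$.
\end{proof}

\begin{dsc}{\em Proof of Theorem \ref{thm:dyn}.}
Let $\caZ$ be the factor in Theorem \ref{thm:structure}, and let $f=\BE(1_A|\caZ)$. The $v_j$ are distinct, so Proposition \ref{pro:control} and multilinearity give
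\[
I_\gl(1_A)-I_\gl(f)\to0 .
\]
By Proposition \ref{pro:nilflow}, $f$ is the limit in $L^1$ of functions $0\le f_m\le1$, each lifted from a continuous function on an ergodic nilflow factor of $X$. By Proposition \ref{pro:nil} there is a single $\gf\in\caA$ with
\[
\lim_{\gl\to\infty}I_\gl(f_m)=\lim_{M\to\infty}J_M^\gf(f_m)\qquad\text{for all }m .
\]
Replacing $f_m$ by $f$ changes $I_\gl$ and $J_M^\gf$ by at most $(k+1)\|f-f_m\|_1$, for all $\gl$ and $M$. Hence $\lim_\gl I_\gl(f)$ and $\lim_MJ_M^\gf(f)$ exist and are equal. The second limit is positive by Theorem \ref{thm:leibman}.\qed
\end{dsc}

\section{The Main Theorem.}

We now construct the colorings that exclude the remaining configurations. For $x\in\BC$ let $\langle x\rangle$ be the distance from $x$ to $\BZ[i]$.

\begin{pro}\label{pro:color}
If $P$ is not admissible, there are a finite coloring of $H$ and $\delta>0$ with the following property. If the $\delta$-neighborhood of a color class contains a congruent copy of $D_\gl P$, then $\langle\gl^2\rangle\le\frac14$.
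\end{pro}

\begin{proof}
Choose a tensor relation for which the numbers $c_j=\mm(C_j)$ satisfy $\sum_jc_jt_j\ne0$. After multiplying it by a suitable $x\otimes1$, we may assume that $-2i\sum_jc_jt_j=1$. Write
\[
C_j=\sum_rx_{jr}\otimes y_{jr},\qquad\tilde v_j=(1,v_j)\in\BC^{n+1}.
\]
Choose integer vectors $\rho=(\rho_{jr})$ forming a basis of the $\BQ$-linear relations among the vectors $x_{jr}\tilde v_j$. Choose $0<\eta<\frac14$ with $\eta\sum|\rho_{jr}|<1$ for each of them. For $a\in\BC^n$ put
\[
V_a(\eta)=\{z\in\BC^n:\langle x_{jr}(z_l-a_l)\rangle<\eta\text{ for all }j,r,l\}.
\]
By compactness of $\BC/\BZ[i]$, finitely many sets $V_a(\eta/2)$ cover $\BC^n$. Fix one of them. For $z\in V_a(\eta)$ let $N_{jrl}(z)$ be the Gaussian integer nearest to $x_{jr}(z_l-a_l)$, and define
\[
u(z,t)=\tfrac12|z|^2-2it,\qquad
F_j(z,t)=c_ju(z,t)-\sum_{r,l}N_{jrl}(z)\,y_{jr}\bar z_l .
\]
The group law gives
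\begin{equation}\label{eq:u}
u\big((z,t)(w,s)\big)=u(z,t)+u(w,s)+\sum_lz_l\bar w_l .
\end{equation}

We first check that the $F_j$ are stable under small errors. Let $g=(z,t)$ with $z\in V_a(\eta/2)$, and let $(w,s)$ be small. Then $z+w\in V_a(\eta)$ and $N_{jrl}(z+w)=N_{jrl}(z)$. Since $c_j=\sum_rx_{jr}y_{jr}$, equation (\ref{eq:u}) gives
\begin{equation}\label{eq:stable}
F_j(g\,(w,s))-F_j(g)=c_ju(w,s)+\sum_{r,l}\big(x_{jr}z_l-N_{jrl}(z)\big)y_{jr}\bar w_l .
\end{equation}
We have $|x_{jr}z_l-N_{jrl}(z)|\le|x_{jr}a_l|+1$. So (\ref{eq:stable}) tends to $0$ with $(w,s)$, uniformly in $g$.

Next let $\gl\ge0$, and suppose that the points $g_j=g\,(\gl Uv_j,\gl^2t_j)$ have horizontal parts $z^{(j)}\in V_a(\eta)$. We claim that
\begin{equation}\label{eq:identity}
\sum_{j=0}^kF_j(g_j)=\gl^2 .
\end{equation}
Applying $\mm$ to (\ref{eq:relation}) gives $\sum_jc_j\alpha(v_j)\overline{\beta(v_j)}=0$. With (\ref{eq:u}) this yields
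\[
\sum_jc_ju(g_j)=-2i\gl^2\sum_jc_jt_j=\gl^2 .
\]
For the other terms fix $l$, and write $z_l^{(j)}=\beta(v_j)$ with $\beta$ complex affine. The number $\beta(v_j)-a_l$ is a complex linear function of $\tilde v_j$. Hence for each $\rho$ in our basis,
\[
\sum_{j,r}\rho_{jr}x_{jr}\big(z_l^{(j)}-a_l\big)=0 .
\]
It follows that the Gaussian integer $\sum_{j,r}\rho_{jr}N_{jrl}(z^{(j)})$ has modulus less than $1$, and so vanishes. There is therefore a $\BQ$-linear map $\sigma:\BC^{n+1}\to\BC$ with $\sigma(x_{jr}\tilde v_j)=N_{jrl}(z^{(j)})$ for all $j,r$. On the other hand, (\ref{eq:relation}) says that
\[
\sum_{j,r}(x_{jr}\tilde v_j)\otimes\big(y_{jr}\overline{\beta(v_j)}\big)=0\qquad\text{in }\BC^{n+1}\otimes\BC .
\]
Applying $x\otimes y\mapsto\sigma(x)y$, we obtain $\sum_{j,r}N_{jrl}(z^{(j)})\,y_{jr}\overline{z_l^{(j)}}=0$. This proves (\ref{eq:identity}).

Let $\gve=1/(12(k+1))$, and partition $\BC/\BZ[i]$ into finitely many cells of diameter at most $\gve$. Color $g=(z,t)$ by the first $a$ with $z\in V_a(\eta/2)$, together with the cells containing the corresponding values $F_0(g),\ldots,F_k(g)$. By (\ref{eq:stable}) there is $\delta>0$ such that, for each color class $E$, the set $E_\delta$ lies over $V_a(\eta)$, and $\langle F_j(g)-F_j(g')\rangle\le3\gve$ for $g,g'\in E_\delta$.

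Suppose that all the points $g_j=g\,(\gl Uv_j,\gl^2t_j)$ lie in $E_\delta$. The case $\gl=0$ of (\ref{eq:identity}), applied at the point $g_0$, gives $\sum_jF_j(g_0)=0$. Therefore
\[
\langle\gl^2\rangle=\Big\langle\sum_j\big(F_j(g_j)-F_j(g_0)\big)\Big\rangle\le3\gve(k+1)=\tfrac14 .
\]
Every congruent copy of $D_\gl P$ is either of this form, or is the image under $\kappa$ of a copy of this form. To cover both cases, recolor $g$ by the pair formed by the colors of $g$ and $\kappa(g)$.
\end{proof}

\begin{dsc}{\em Proof of Theorem \ref{thm:main}.}
Theorem \ref{thm:dyn} and Proposition \ref{pro:corr} show that (c) implies (a). Given a finite coloring, the $\delta/2$-neighborhoods of the color classes are open and cover $H$, so one of them has positive upper density. Applying (a) to it, with $\delta/2$ in place of $\delta$, gives (b). Finally, (b) implies (c) by Proposition \ref{pro:color}.\qed
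\end{dsc}

\begin{dsc}{\em Proof of Corollary \ref{cor:paraboloid}.}
Let $T$ be the $(n+1)^2\times(k+1)$ matrix over $\BC\otimes\BC$ of the equations (\ref{eq:relation}). The row space of the complex matrix $\mm(T)$ is spanned by the vectors $(\alpha(v_j)\overline{\beta(v_j)})_j$. Its real elements are the vectors $(q(v_j))_j$, with $q$ a Hermitian quadratic. So $P$ lies on a paraboloid if and only if $(t_j)$ annihilates $\ker\mm(T)$, while $P$ is admissible if and only if $(t_j)$ annihilates the subspace $\mm(\ker T)$ of $\ker\mm(T)$. This proves the first assertion. For the second, we show that the two spaces coincide.

Suppose that a number field $K$ contains the coordinates of the $v_j$ and their complex conjugates. The ring $K\otimes K$ is a product of fields, and $\mm$ is the projection onto one factor. The identity $e$ of this factor satisfies $\mm(e)=1$ and $e(x\otimes y)=e(xy\otimes1)$ for $x,y\in K$. If $c\in\ker\mm(T)$, then $C_j=(c_j\otimes1)e$ is a tensor relation with $\mm(C_j)=c_j$.

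Suppose instead that no nonzero Hermitian quadratic vanishes at all the $v_j$. Then the rows of $\mm(T)$ are independent. Choose a square submatrix of $T$ of size $(n+1)^2$ whose determinant $\Delta$ has $\mm(\Delta)\ne0$. For each column $j$ outside it, Cramer's rule gives a tensor relation with $C_j=\Delta$, supported on $j$ and the columns of the submatrix. The images of these relations under $\mm$ form a basis of $\ker\mm(T)$.\qed
\end{dsc}

\begin{dsc}{\em Proof of Corollary \ref{cor:circle}.}
Write $\gamma(v)=(a_1v+a_2)/(a_3v+a_4)$ with $a_1a_4-a_2a_3=1$, and put $s_j=a_3v_j+a_4$. As $\alpha$ runs over the affine functions, the vectors $(s_j\alpha(x_j))_j$ run over the affine functions of the $v_j$. Thus $(C_j)$ is a tensor relation for the $v_j$ if and only if $(C_j(s_j\otimes\bar s_j))$ is one for the $x_j$. Since $|\gamma'(v_j)|=|s_j|^{-2}$, replacing $(v_j,t_j)$ by $(x_j,|\gamma'(v_j)|t_j)$ affects neither admissibility nor the property of lying on a paraboloid. In proving (1) we may therefore assume that $v_j=x_j$.

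Put $\Delta_j=x_j\otimes1-1\otimes x_j$. The equations (\ref{eq:relation}) are equivalent to
\begin{equation}\label{eq:four}
\sum_jC_j=\sum_jC_j(x_j\otimes1)=\sum_jC_j(x_j\otimes x_j)=0,\qquad\sum_jC_j\Delta_j=0 .
\end{equation}
Let $V\subset\BR^{k+1}$ be the linear space of all vectors $(a+bx_j+cx_j^2+\partial x_j)_j$. Extend a derivation $\partial$ to $\BC$ by $\partial i=0$. The map $x\otimes y\mapsto(\partial x)y$ sends $C_j\Delta_j$ to $\mm(C_j)\,\partial x_j$. Apply this map to the last equation of (\ref{eq:four}), and $\mm$ to the first three. We see that $P$ is admissible if $(t_j)\in V$.

For the converse it suffices to lift each real vector $(c_j)$ orthogonal to $V$ to a tensor relation. Put $x=(x_0,\ldots,x_k)$. By the extension criterion for derivations \cite[Chapter VIII, \S5]{La}, the vectors $(\partial x_j)_j$ form the orthogonal complement of the gradients $\nabla Q(x)$, where $Q\in\BQ[X_0,\ldots,X_k]$ and $Q(x)=0$. So $(c_j)$ is a real linear combination of such gradients. For each such $Q$ write
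\[
Q(X)-Q(X')=\sum_jQ_j(X,X')(X_j-X_j'),
\]
with rational polynomials $Q_j$. Then $Q_j(X,X)$ is the $j$-th partial derivative of $Q$. Substitute $X=x\otimes1$ and $X'=1\otimes x$, and take linear combinations. This gives elements $C_j$ with $\mm(C_j)=c_j$ and $\sum_jC_j\Delta_j=0$.

Since $\Delta_0=\Delta_1=\Delta_2=0$, we are free to change $C_0,C_1,C_2$. Their coefficients in the first three equations of (\ref{eq:four}) form an invertible rational Vandermonde matrix, so we can choose them to satisfy these equations. The $c_j$ satisfy the images of the same equations under $\mm$, so we still have $\mm(C_j)=c_j$ for all $j$. This proves (1).

Now let $k=3$. If the cross-ratio is not real, the $v_j$ lie on no circle or line, so no nonzero Hermitian quadratic vanishes at all four. The Hermitian quadratics form a space of dimension four, so $P$ lies on a paraboloid and is unavoidable. If the cross-ratio is real we apply (1), noting that $x_3$ is algebraic exactly when the cross-ratio is. If $x_3$ is transcendental, some derivation has $\partial x_3=1$, and $V=\BR^4$. If $x_3$ is algebraic, every derivation vanishes at all the $x_j$, and the condition in (1) says that $P$ lies on a paraboloid.\qed
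\end{dsc}

\end{document}
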